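# The Chen–Guo conjecture and the exact excitation threshold for stochastic gradient identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Guo conjectured in 1986 that the stochastic gradient identification algorithm is strongly consistent when the condition number of the information matrix is $O((\log r_n)^\alpha)$ with $\alpha\le1$, where $r_n$ is the accumulated regressor energy. Yao and Zhang recently proved this for $\alpha<1$ and left the critical case open. We prove the conjecture and find the exact threshold, which lies slightly beyond it: a bound $O(h(r_n))$ on the condition number guarantees consistency if and only if $\int^\infty dr/(r\,h(r))=\infty$. The main step is an error bound for ARMAX models that holds without any excitation hypothesis. We also determine the threshold for other step-size rules, and give a necessary and sufficient test for individual regressor sequences with at most one weakly excited direction.

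## 1. The problem and previous results

Throughout, $|\cdot|$ is the Euclidean or Frobenius norm and $\|\cdot\|$ is the operator norm. Let $(\mathcal F_n)$ be a filtration. Consider the vector-valued model

$$y_{n+1}=\Theta\chi_n+w_{n+1}+R_1w_n+\dots+R_qw_{n-q+1},\qquad n\ge1,$$

where $\chi_n$ is observed and $\mathcal F_n$-measurable. If $\chi_n$ lists past outputs and inputs, this is an ARMAX model, and feedback is allowed. If $q=0$, it is a stochastic linear regression. The unknown parameter is $\theta^\top=[\Theta,R_1,\dots,R_q]$.

The stochastic gradient (SG) algorithm is

$$\theta_{n+1}=\theta_n+\frac{\varphi_n\hat w_{n+1}^\top}{r_n},\qquad \hat w_{n+1}=y_{n+1}-\theta_n^\top\varphi_n,\qquad r_n=1+\sum_{i=1}^n|\varphi_i|^2,$$

with regressor $\varphi_n=(\chi_n^\top,\hat w_n^\top,\dots,\hat w_{n-q+1}^\top)^\top\in\mathbb R^d$. All initial values are $\mathcal F_1$-measurable. We use the standard noise and strict positive realness assumptions.

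* **(N)** The sequence $(w_n)$ is adapted, $E[w_{n+1}\mid\mathcal F_n]=0$, and $E[|w_{n+1}|^2\mid\mathcal F_n]\le c_0r_n^\eta$ for constants $c_0>0$ and $0\le\eta<1$.
* **(SPR)** The polynomial $R(z)=I+R_1z+\dots+R_qz^q$ satisfies $R(z)+R(z)^*-I\succ0$ for $|z|=1$. This is automatic when $q=0$.

Write

$$S_n=\sum_{i=1}^n\varphi_i\varphi_i^\top,\qquad \lambda_n=\lambda_{\min}(S_n),\qquad A_n=\frac{\varphi_n\varphi_n^\top}{r_n},\qquad \Phi_n=(I-A_n)\cdots(I-A_1),$$

with $S_0=0$ and $r_0=1$. Let $\kappa(S_n)$ be the condition number of $S_n$. We assume $d\ge2$, since for $d=1$ one simply has $\Phi_n=1/r_n$.

Chen and Guo [2] reduced strong consistency to the pathwise statement $\Phi_n\to0$. The question is how much excitation this requires. It has been studied under the hypotheses

$$r_n\to\infty,\qquad r_n=O(r_{n-1}),\qquad \kappa(S_n)=O\big((\log r_n)^\alpha\big).\tag{1}$$

The known results, as recorded in [5], are these.

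* Guo [4], following [2], proved that $\alpha\le1/3$ suffices. He obtained the error rate $O((\log r_n)^{-\delta})$ under a pathwise noise condition.
* Chen and Guo [3] showed that no $\alpha>1$ suffices. **They conjectured that every $\alpha\le1$ does.**
* Yao and Zhang [5] proved that every $\alpha<1$ suffices, and identified $\alpha=1$ as the remaining open case. Their argument needs the series $\sum_k k^{-\alpha}(\log k)^{-1-\alpha}$ to diverge, which fails at $\alpha=1$.

For least squares, the corresponding sharp condition, $\log r_n=o(\lambda_n)$, is due to Lai and Wei [6].

## 2. New results

Define

$$\ell_n=\Big(\frac1{r_{n-1}}-\frac1{r_n}\Big)\lambda_n,\qquad \Lambda_n=\sum_{i=1}^n\ell_i .$$

**Theorem 1 (error bound).**

(a) For every sequence $(\varphi_n)$ and every $n$,
$$\|\Phi_n\|^2\le e^{-\Lambda_n/22}.$$

(b) Under (N) and (SPR), there is $c>0$, depending only on $R(z)$ and $\eta$, such that
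$$|\theta_{n+1}-\theta|^2=O\big(e^{-c\Lambda_n}\big)\quad\text{almost surely.}$$
In particular, $\theta_n\to\theta$ almost surely on the event $\{\Lambda_n\to\infty\}$.

**Corollary 2 (the Chen–Guo conjecture).** Let $0\le\alpha\le1$. If $r_n\to\infty$ and $\kappa(S_n)=O((\log r_n)^\alpha)$, then $\Phi_n\to0$. Under (N) and (SPR), for almost every such sample path there is $\delta>0$ with

$$|\theta_{n+1}-\theta|=\begin{cases}O\big(\exp(-\delta(\log r_n)^{1-\alpha})\big),&\alpha<1,\\[2pt] O\big((\log r_n)^{-\delta}\big),&\alpha=1.\end{cases}$$

The hypothesis $r_n=O(r_{n-1})$ in (1) is not needed. The rate previously known for $\alpha=1/3$ now holds for $\alpha=1$.

The next theorem gives the exact threshold and treats other step sizes, an extension proposed in [5]. Call $\gamma:[1,\infty)\to(0,1]$ a *gain rule* if it is nonincreasing and $\beta(r)=r\gamma(r)$ is either nonincreasing, or nondecreasing and at least $1$. In both cases

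$$m(r)=\min\{\beta(r),1/\beta(r)\}$$

is nonincreasing. Every power $\gamma(r)=r^{-\nu}$ with $\nu\ge0$ is a gain rule. The SG algorithm has $\gamma(r)=1/r$ and $m\equiv1$. Let $\Phi_n^\gamma$ be the product $\Phi_n$ with each $1/r_i$ replaced by $\gamma(r_i)$.

**Theorem 3 (exact threshold).** Let $\gamma$ be a gain rule. Let $g$ be nondecreasing on $[1,\infty)$ with $0<g(r)\le r$, and put

$$\mathcal I(t)=\int_1^t m(r)\,\frac{g(r)}{r^2}\,dr .$$

(a) Suppose that $\gamma(r_n)|\varphi_n|^2\le1$ for all $n$. If $r_n\to\infty$ and $\lambda_n\ge\mu g(r_n)$ for some $\mu>0$ and all large $n$, then
$$\|\Phi_n^\gamma\|^2=O\big(e^{-\mu\mathcal I(r_n)/22}\big).$$
Suppose also that $\mathcal I(\infty)=\infty$, $\int_1^\infty\gamma^2<\infty$, $q=0$, and (N) holds with $\eta=0$. Then the algorithm with gain $\gamma(r_n)$ converges to $\theta$ on almost every such path.

(b) For every $d\ge2$ there are $\mu>0$ and deterministic unit vectors $\varphi_n\in\mathbb R^d$ such that $\lambda_n\ge\mu g(r_n)$ for all large $n$ and
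$$\|\Phi_n^\gamma\|\ge e^{-10-2\mathcal I(r_n)}\quad\text{for all }n.$$
If $\mathcal I(\infty)<\infty$, then in the linear regression with these regressors, for any noise, $P(\theta_n\to\theta)=0$ for Lebesgue-almost every $\theta_1$.

Since $(r_n-1)/d\le\lambda_{\max}(S_n)\le r_n$, Theorems 1 and 3 have the following consequences.

1. Let $h\ge1$, with $r/h(r)$ eventually nondecreasing. For the SG algorithm, the conditions $r_n\to\infty$ and $\kappa(S_n)=O(h(r_n))$ guarantee strong consistency **if and only if**
$$\int^\infty\frac{dr}{r\,h(r)}=\infty .$$
Thus $h(r)=\log r\,\log\log r$ suffices, while $h(r)=\log r\,(\log\log r)^{1+\varepsilon}$ does not.
2. The rates in Corollary 2 are optimal up to the value of $\delta$.
3. No gain rule has a weaker threshold than $1/r$. For $\gamma(r)=r^{-\nu}$ with $\nu\ne1$, even a bounded condition number does not guarantee consistency.

Theorem 3 concerns the worst sequence satisfying a given bound. When at most one direction is weakly excited, the criterion is exact for each sequence.

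**Theorem 4 (individual sequences).** Suppose that $r_n\to\infty$ and that the second smallest eigenvalue of $S_n$ is at least $\varepsilon r_n$, for some $\varepsilon>0$ and all large $n$. (The eigenvalue condition is automatic when $d=2$.) Then $\Phi_n\to0$ if and only if $\Lambda_n\to\infty$.

### Method and credits

The starting point is an idea of Brivadis, Chaillet and Auriol [1]. They study a gradient adaptive law in a Hilbert space, where a uniform excitation bound is impossible. They therefore measure excitation against an operator $P$, and control the parameter error $x$ through the weaker quantity $|Px|$. To do this they freeze the error and test it against the regressors in a time window. The cost of freezing is bounded by the quantity that the ordinary Lyapunov function dissipates.

In our problem uniform excitation fails as time grows. We take the time-dependent operator

$$P_n=(S_{n-1}/r_{n-1})^{1/2},$$

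so that $|P_nx|^2$ tests a frozen error against the entire past. The freezing estimate then becomes a one-step inequality. Time never has to be cut into blocks, which is where [5] loses logarithmic factors.

Adding an excitation-dependent term to a non-strict Lyapunov function is known as strictification; see [7]. The use of (SPR) in Section 4 is the classical passivity argument; see [2, 8]. The loss of efficiency at high gain, which underlies the factor $1/\beta$ in $m$, appears in [9, 10].

## 3. A strict Lyapunov function

Put $a_n=|\varphi_n|^2/r_n=1-r_{n-1}/r_n\in[0,1)$. For a matrix $x$ with $d$ rows, let

$$Q_n(x)=|P_nx|^2=\frac{\operatorname{tr}(x^\top S_{n-1}x)}{r_{n-1}}.$$

Then $\sqrt{Q_n}$ is a seminorm, $Q_n(x)\le|x|^2$, and $Q_1=0$.

Since $d\ge2$, some unit vector $v$ is orthogonal to $\varphi_n$. Hence $\lambda_n\le v^\top S_{n-1}v\le r_{n-1}$. It follows that

$$\ell_n=\frac{a_n\lambda_n}{r_{n-1}}\le a_n,\qquad \Lambda_n\le\sum_{i\le n}a_i\le\log r_n.\tag{2}$$

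**Lemma 5.** Let $b=x^\top\varphi_n$. Let $\xi$ be any vector of the same size as $b$, and put $x'=x-\varphi_n\xi^\top/r_n$. Then

$$\ell_n|x|^2\le2a_nQ_n(x)+\frac{3|b|^2}{r_n},\tag{3}$$

$$Q_{n+1}(x')\le\Big(1-\frac{a_n}2\Big)Q_n(x)+\frac{2(|b|^2+|\xi|^2)}{r_n}.\tag{4}$$

*Proof.* Both statements are trivial if $\varphi_n=0$, so assume $\varphi_n\neq0$. Write $a=a_n$, $r=r_n$ and $Q=Q_n(x)$.

For (3), split $x=x_\parallel+x_\perp$ with $x_\parallel=\varphi_nb^\top/|\varphi_n|^2$. Then

$$\varphi_n^\top x_\perp=0,\qquad |x|^2=|x_\parallel|^2+|x_\perp|^2,\qquad a|x_\parallel|^2=|b|^2/r.$$

Therefore

$$\lambda_n|x_\perp|^2\le\operatorname{tr}(x_\perp^\top S_nx_\perp)=r_{n-1}Q_n(x_\perp)\le r_{n-1}\big(2Q+2|x_\parallel|^2\big).$$

Add the inequality $\lambda_n|x_\parallel|^2\le r_{n-1}|x_\parallel|^2$ and multiply by $a/r_{n-1}$. This gives (3).

For (4), the identities $S_n=S_{n-1}+\varphi_n\varphi_n^\top$ and $x'^\top\varphi_n=b-a\xi$ give

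$$Q_{n+1}(x')=(1-a)Q_n(x')+|b-a\xi|^2/r .$$

Since $|x'-x|^2=a|\xi|^2/r$, we have

$$Q_n(x')\le\Big(\sqrt Q+\sqrt{a/r}\,|\xi|\Big)^2\le\Big(1+\frac a2\Big)Q+(2+a)\frac{|\xi|^2}{r}.$$

Also $|b-a\xi|^2\le2|b|^2+2a^2|\xi|^2$. Now (4) follows from

$$(1-a)(1+a/2)\le1-a/2,\qquad (1-a)(2+a)+2a^2=2-a+a^2\le2.\qquad\square$$

Given a gain rule, write $\gamma_n,\beta_n,m_n$ for the values of $\gamma,\beta,m$ at $r_n$, and define

$$V_n(x)=5|x|^2+m_nQ_n(x).$$

**Proposition 6.** Suppose $\gamma_n|\varphi_n|^2\le1$. Let $b=x^\top\varphi_n$ and $x'=(I-\gamma_n\varphi_n\varphi_n^\top)x$. Then

$$\begin{aligned}V_{n+1}(x')&\le5|x'|^2+m_nQ_{n+1}(x')\\&\le V_n(x)-m_n\Big(\frac{a_n}2Q_n(x)+\frac{|b|^2}{r_n}\Big)\\&\le\Big(1-\frac{m_n\ell_n}{22}\Big)V_n(x).\end{aligned}\tag{5}$$

*Proof.* The first inequality holds because $m_{n+1}\le m_n$.

For the second, we have

$$|x'|^2=|x|^2-\gamma_n(2-\gamma_n|\varphi_n|^2)|b|^2\le|x|^2-\beta_n|b|^2/r_n .$$

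Apply (4) with $\xi=\beta_nb$. Since $m_n(1+\beta_n^2)\le2\beta_n$,

$$m_nQ_{n+1}(x')\le m_n(1-a_n/2)Q_n(x)+4\beta_n|b|^2/r_n .$$

Add five times the first estimate to this one, and use $\beta_n\ge m_n$.

For the third, (2), (3) and $m_n\le1$ give

$$\ell_nV_n(x)\le11a_nQ_n(x)+\frac{15|b|^2}{r_n}\le22\Big(\frac{a_n}2Q_n(x)+\frac{|b|^2}{r_n}\Big).\qquad\square$$

Iterate (5), using $V_1(x)=5|x|^2$ and $V_{n+1}(x)\ge5|x|^2$. This gives

$$\|\Phi_n^\gamma\|^2\le\exp\Big(-\frac1{22}\sum_{i=1}^nm_i\ell_i\Big).\tag{6}$$

For $\gamma(r)=1/r$, the step-size condition always holds and $m\equiv1$. **This proves Theorem 1(a).**

## 4. Noise, and the proof of the conjecture

### Proof of Theorem 1(b)

Put $x_n=\theta-\theta_n$, $b_n=x_n^\top\varphi_n$ and $\xi_n=\hat w_{n+1}-w_{n+1}$. The model and the algorithm give, for $n\ge1$,

$$b_n=\xi_n+\sum_{j=1}^qR_j\xi_{n-j}.$$

In particular $\xi_n$ is $\mathcal F_n$-measurable. Moreover,

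$$x_{n+1}=\bar x_{n+1}-\frac{\varphi_nw_{n+1}^\top}{r_n},\qquad\text{where}\quad\bar x_{n+1}=x_n-\frac{\varphi_n\xi_n^\top}{r_n}.$$

**Step 1: passivity.** By (SPR) and compactness, there is $\varepsilon>0$ such that $R+R^*-I\succeq2\varepsilon(I+R^*R)$ on the unit circle.

Write $b_i=b_i^0+f_i$, where $f_i$ collects the terms $R_j\xi_{i-j}$ with $i-j\le0$. Thus $f_i$ depends only on the initial values and vanishes for $i>q$. Parseval's identity, applied to $(\xi_1,\dots,\xi_n)$ extended by zero, gives

$$\sum_{i=1}^n\big(2\xi_i^\top b_i^0-|\xi_i|^2\big)\ge2\varepsilon\sum_{i=1}^n\big(|\xi_i|^2+|b_i^0|^2\big).$$

We also have $|b_i|^2\le2|b_i^0|^2+2|f_i|^2$ and $2\xi_i^\top f_i\ge-\varepsilon|\xi_i|^2-|f_i|^2/\varepsilon$. Set $T_0=(2\varepsilon+1/\varepsilon)\sum_i|f_i|^2$. Then, for all $n$,

$$T_n:=T_0+\sum_{i=1}^n\Big(2\xi_i^\top b_i-|\xi_i|^2-\varepsilon\big(|b_i|^2+|\xi_i|^2\big)\Big)\ge0 .$$

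Let $U_n=T_{n-1}/r_{n-1}$ and $J_n=(|b_n|^2+|\xi_n|^2)/r_n$. Then

$$U_{n+1}=(1-a_n)U_n+\frac{2\xi_n^\top b_n-|\xi_n|^2}{r_n}-\varepsilon J_n,\qquad |\bar x_{n+1}|^2=|x_n|^2-\frac{2\xi_n^\top b_n-a_n|\xi_n|^2}{r_n}.$$

Adding these and using $a_n\le1$ gives

$$|\bar x_{n+1}|^2+U_{n+1}\le|x_n|^2+(1-a_n)U_n-\varepsilon J_n.\tag{7}$$

**Step 2: strict decrease.** Let $K=3/\varepsilon$ and

$$W_n=K\big(|x_n|^2+U_n\big)+Q_n(x_n).$$

Let $\bar W_{n+1}$ be $W_{n+1}$ with $x_{n+1}$ replaced by $\bar x_{n+1}$. By (4) and (7),

$$\bar W_{n+1}\le W_n-D_n,\qquad D_n:=Ka_nU_n+\frac{a_n}2Q_n(x_n)+J_n .$$

By (2) and (3),

$$\ell_nW_n\le Ka_nU_n+(2K+1)a_nQ_n(x_n)+3KJ_n\le(4K+2)D_n .$$

Put $\rho=(1-\eta)/2$ and $c=\min\{\rho,1/(4K+2)\}$. Then $\bar W_{n+1}\le e^{-c\ell_n}W_n$.

**Step 3: a supermartingale.** The quantities $\bar x_{n+1}$, $U_{n+1}$ and $\Lambda_n$ are $\mathcal F_n$-measurable. So is the quadratic form $K|\cdot|^2+Q_{n+1}(\cdot)$, which is at most $(K+1)|\cdot|^2$. The term of $W_{n+1}$ that is linear in $w_{n+1}$ has conditional mean zero. Hence (N) gives

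$$E[W_{n+1}\mid\mathcal F_n]\le e^{-c\ell_n}W_n+(K+1)c_0\,a_nr_n^{\eta-1}.$$

By (2), $e^{c\Lambda_n}\le r_n^{\rho}$. Therefore

$$e^{c\Lambda_n}a_nr_n^{\eta-1}\le\frac{r_n-r_{n-1}}{r_n^{1+\rho}}\le\frac{r_{n-1}^{-\rho}-r_n^{-\rho}}{\rho}.$$

Consequently the nonnegative adapted process

$$Z_n=e^{c\Lambda_{n-1}}W_n+\frac{(K+1)c_0}{\rho}\,r_{n-1}^{-\rho}$$

satisfies $E[Z_{n+1}\mid\mathcal F_n]\le Z_n$. On each event $\{Z_1\le N\}\in\mathcal F_1$ it is an integrable nonnegative supermartingale. Hence $\sup_nZ_n<\infty$ almost surely. Since $Ke^{c\Lambda_n}|x_{n+1}|^2\le Z_{n+1}$, the theorem follows. $\square$

### Proof of Corollary 2

Suppose $\kappa(S_n)\le M(\log r_n)^\alpha$ for large $n$. Then, for large $n$,

$$\lambda_n\ge\frac{r_n-1}{d\,\kappa(S_n)}\ge\frac1{2dM}\,\frac{r_n}{(\log r_n)^\alpha}.$$

The function $r/(\log r)^\alpha$ is nondecreasing for $r\ge e$, and $\ell_n=\lambda_n\int_{r_{n-1}}^{r_n}r^{-2}dr$. So for a sufficiently large fixed $N$ and all $n>N$,

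$$\Lambda_n\ge\frac1{2dM}\int_{r_N}^{r_n}\frac{dr}{r(\log r)^\alpha}.$$

The integral is $\log\log r_n-O(1)$ if $\alpha=1$. It is $(\log r_n)^{1-\alpha}/(1-\alpha)-O(1)$ if $\alpha<1$. Now apply Theorem 1. $\square$

## 5. Proof of Theorem 3

### Part (a)

Since $m$ is nonincreasing and $g$ is nondecreasing, for all large $i$ we have

$$m_{i-1}\ell_i\ge\mu\int_{r_{i-1}}^{r_i}m(r)g(r)r^{-2}\,dr .$$

Also $\sum_i(m_{i-1}-m_i)\ell_i\le1$, because $\ell_i\le1$ and $m\le1$. Hence

$$\sum_{i\le n}m_i\ell_i\ge\mu\mathcal I(r_n)-O(1).\tag{8}$$

Together with (6), this proves the bound on $\Phi_n^\gamma$. For $m\equiv1$, (8) is a lower bound on $\Lambda_n$, so Theorem 1(b) gives the sufficiency in consequence 1 for all the models of Section 1.

For the stochastic assertion, put $x_n=\theta-\theta_n$. The form $5|\cdot|^2+m_nQ_{n+1}(\cdot)$ is $\mathcal F_n$-measurable and at most $6|\cdot|^2$. So (5) and (N) give

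$$E[V_{n+1}(x_{n+1})\mid\mathcal F_n]\le\Big(1-\frac{m_n\ell_n}{22}\Big)V_n(x_n)+6c_0\gamma_n^2|\varphi_n|^2 .$$

Since $\gamma_n^2|\varphi_n|^2\le\int_{r_{n-1}}^{r_n}\gamma^2$, the process

$$V_n(x_n)+\frac1{22}\sum_{i<n}m_i\ell_iV_i(x_i)+6c_0\int_{r_{n-1}}^\infty\gamma^2$$

is a nonnegative supermartingale, after localization as before. Thus, almost surely, $V_n(x_n)$ converges and $\sum_im_i\ell_iV_i(x_i)<\infty$. On the paths in question, (8) gives $\sum_i m_i\ell_i=\infty$, so the limit is zero.

### Part (b)

For unit regressors, $r_n=n+1$. For $k\ge1$, let

$$B_k=\{n:2^k\le r_n<2^{k+1}\},\qquad p_k=\frac{g(2^{k+2})}{2^{k+2}}\in(0,1].$$

The block $B_k$ has $2^k$ elements. Let $e_1,\dots,e_d$ be the standard basis, and put $x_1=e_1$ and $x_{n+1}=\Phi_n^\gamma e_1$. We construct regressors with two properties.

* **(i)** $\sum_{n\in B_k}\varphi_n\varphi_n^\top\succeq c_d\,p_k2^kI$ for all large $k$, where $c_d>0$ depends only on $d$.
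* **(ii)** $|x_{n+1}|\ge(1-t_n)|x_n|$, where $0\le t_n\le\frac12$ and $\sum_{n\in B_k}t_n\le\frac12m(2^k)p_k+2^{-k}$.

**Case 1: $\beta$ is nonincreasing.** Here $m=\beta\le1$. In $B_k$, use $e_1$ for the first $\lceil p_k2^{k-1}\rceil$ steps. At least $2^{k-1}$ steps remain, and in them we cycle through $e_2,\dots,e_d$. This gives (i).

For (ii), take $t_n=\gamma_n$ when $\varphi_n=e_1$, and $t_n=0$ otherwise. The required bounds follow from $\gamma_n\le m(2^k)2^{-k}$.

**Case 2: $\beta\ge1$ is nondecreasing.** Here $m=1/\beta$, and $\gamma(2^k)/2\le\gamma_n\le\gamma(2^k)$ on $B_k$.

The vector $x_n$ will stay in the plane spanned by $e_1,e_2$. Let $u_n=x_n/|x_n|$, and let $u_n^\perp$ be its rotation by $\pi/2$ in that plane. Put

$$s_k=\frac{\sqrt{p_k}}{2\beta(2^k)}\le\frac12 .$$

In the first half of $B_k$, choose

$$\varphi_n=-s_ku_n+\sqrt{1-s_k^2}\;u_n^\perp .$$

In the second half, cycle through $u_n^\perp,e_3,\dots,e_d$. These later steps leave $x_n$ unchanged, and for them we take $t_n=0$.

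During the first half,

$$x_{n+1}=|x_n|\Big((1-\gamma_ns_k^2)\,u_n+\gamma_ns_k\sqrt{1-s_k^2}\;u_n^\perp\Big).$$

So (ii) holds with $t_n=\gamma_ns_k^2$, whose sum over the half block is at most $m(2^k)p_k/8$.

Each of these steps rotates $u_n$ in the positive direction by an angle $\tau_n$. Since $|x_{n+1}|\le|x_n|$, the last formula gives $\sin\tau_n\ge\gamma_ns_k/2$. It also gives $\tan\tau_n\le2\gamma_ns_k$. Hence

$$\sqrt{p_k}\,2^{-k-3}\le\tau_n\le\sqrt{p_k}\,2^{-k}.$$

The $L=2^{k-1}$ regressors of the half block rotate by the same angles. So the angle between the $i$-th and the $j$-th lies between $|j-i|\sqrt{p_k}\,2^{-k-3}$ and $1/2$.

Let $G$ be the sum of their outer products, as a $2\times2$ matrix. Its trace is $L$. By the Cauchy–Binet formula, $\det G$ is the sum of the squared sines of the pairwise angles. Using $\sin t\ge t/2$ on $[0,1/2]$, we get

$$\det G\ge p_k4^{-k-4}\sum_{1\le i<j\le L}(j-i)^2=p_k4^{-k-4}\,\frac{L^2(L^2-1)}{12}.$$

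For $k\ge2$, it follows that $\lambda_{\min}(G)\ge\det G/L$ is at least an absolute constant times $p_k2^k$. The second half of the block supplies the directions $e_3,\dots,e_d$. This proves (i).

**Conclusion.** For $n\in B_{k+1}$ with $k$ large, (i) gives

$$\lambda_n\ge c_d\,g(2^{k+2})/4\ge c_d\,g(r_n)/4 .$$

Next, monotonicity of $m$ and $g$ gives

$$m(2^{k+3})p_k\le2\int_{2^{k+2}}^{2^{k+3}}m(r)g(r)r^{-2}dr,\qquad \sum_k\big(m(2^k)-m(2^{k+3})\big)p_k\le3.$$

The integrand of $\mathcal I$ is at most $1/r$. Therefore

$$\sum_{k=1}^jm(2^k)p_k\le3+2\mathcal I(2^{j+3})\le8+2\mathcal I(2^j).$$

Let $n\in B_j$. By (ii) and the inequality $1-t\ge e^{-2t}$ on $[0,\frac12]$,

$$\|\Phi_n^\gamma\|\ge|x_{n+1}|\ge\exp\Big(-2-\sum_{k=1}^jm(2^k)p_k\Big)\ge e^{-10-2\mathcal I(r_n)} .$$

Finally, suppose $\mathcal I(\infty)<\infty$. Then $\{x:\Phi_n^\gamma x\to0\}$ is a proper subspace. Two runs on the same data, started at $\theta_1$ and $\theta_1'$, differ by $\Phi_n^\gamma(\theta_1-\theta_1')$. So for each noise path, the initial values that lead to $\theta_n\to\theta$ lie in a proper affine subspace. Fubini's theorem gives the last assertion. $\square$

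## 6. Proof of Theorem 4

Sufficiency is Theorem 1(a). For the converse, assume that $(\Lambda_n)$ is bounded. We construct a solution of $x_{n+1}=(I-A_n)x_n$ that follows the weakest eigenvector of $S_n$ and does not tend to zero. Below, $C$ denotes constants depending only on $\varepsilon$.

**Step 1: the eigenvector moves slowly.** Put $\pi_n=(\lambda_n-\lambda_{n-1})/r_{n-1}\ge0$. Summation by parts gives

$$\sum_{i\le n}\pi_i=\Lambda_n+\lambda_n/r_n,$$

so $\sum_n\pi_n<\infty$. By Kronecker's lemma, $\lambda_n/r_{n-1}\to0$. Hence, for large $n$, the second smallest eigenvalue of $S_{n-1}$ exceeds $\lambda_n$ by at least $\varepsilon r_{n-1}/2$. From now on we consider only such $n$.

Let $v_n$ be a unit eigenvector of $S_n$ for $\lambda_n$. Put

$$\Pi_n=I-v_nv_n^\top,\qquad \sigma_n=|\Pi_{n-1}v_n|=\|\Pi_n-\Pi_{n-1}\|.$$

Then

$$\lambda_n=v_n^\top S_{n-1}v_n+(\varphi_n^\top v_n)^2\ge\lambda_{n-1}+\frac\varepsilon2r_{n-1}\sigma_n^2+(\varphi_n^\top v_n)^2 .$$

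This gives

$$(\varphi_n^\top v_n)^2\le r_{n-1}\pi_n,\qquad\sigma_n^2\le2\pi_n/\varepsilon.\tag{9}$$

Now apply $\Pi_{n-1}$, which commutes with $S_{n-1}$, to the equation $(S_{n-1}-\lambda_nI)v_n=-\varphi_n\varphi_n^\top v_n$. We get $\frac\varepsilon2r_{n-1}\sigma_n\le|\varphi_n|\,|\varphi_n^\top v_n|$, and hence

$$\sigma_n^2\le\frac4{\varepsilon^2}\,\frac{a_n}{1-a_n}\,\pi_n .$$

Use this bound on $\sigma_n$ when $a_n\le\frac12$, and the one in (9) otherwise. Together with the first part of (9), this yields

$$\sigma_n^2\le Ca_n\pi_n,\qquad|A_nv_n|^2\le a_n\pi_n.\tag{10}$$

**Step 2: the transverse component is small.** Fix a large $N$. Let $x_N=v_{N-1}$ and $x_{n+1}=(I-A_n)x_n$ for $n\ge N$, so that $|x_n|\le1$. Put $z_n=\Pi_{n-1}x_n$. Then $z_N=0$ and $z_{n+1}=(I-A_n)z_n+f_n$, where

$$f_n=(I-A_n)(\Pi_n-\Pi_{n-1})x_n+(A_n\Pi_n-\Pi_nA_n)x_n .$$

By (10), $|f_n|^2\le(\sigma_n+2|A_nv_n|)^2\le Ca_n\pi_n$.

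Let $Y_n=V_n(z_n)$, with $m\equiv1$. Since $z_n\perp v_{n-1}$, we have $Q_n(z_n)\ge\varepsilon|z_n|^2\ge\varepsilon Y_n/6$. With $t_n=\varepsilon a_n/24$, the middle line of (5) gives

$$V_{n+1}\big((I-A_n)z_n\big)\le(1-2t_n)Y_n\le(1-t_n)^2Y_n .$$

Thus $\sqrt{Y_{n+1}}\le(1-t_n)\sqrt{Y_n}+\sqrt6\,|f_n|$. If $a_n>0$, convexity of the square gives

$$Y_{n+1}\le(1-t_n)Y_n+6|f_n|^2/t_n\le(1-t_n)Y_n+C\pi_n .$$

If $a_n=0$, then $f_n=0$ and the final bound still holds. Summing from $N$, where $Y_N=0$, we obtain

$$\sum_{n\ge N}a_n|z_n|^2\le C\sum_{n\ge N}\pi_n.\tag{11}$$

**Step 3: little energy is lost.** We have $|\varphi_n^\top x_n|\le|\varphi_n|(|z_n|+\sigma_n)+|\varphi_n^\top v_n|$. By (9),

$$|x_n|^2-|x_{n+1}|^2\le\frac{2(\varphi_n^\top x_n)^2}{r_n}\le C\big(a_n|z_n|^2+\pi_n\big).$$

By (11), $\lim_n|x_n|^2\ge1-C\sum_{n\ge N}\pi_n$, which is positive for large $N$.

Every factor $I-A_i$ is invertible, because $a_i<1$. Hence $x_{n+1}=\Phi_n\Phi_{N-1}^{-1}x_N$, and so $\Phi_n\not\to0$. $\square$

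**Remark.** The eigenvalue hypothesis in Theorem 4 cannot simply be dropped. In $\mathbb R^3$, let $n_k=2^{2^k}$. Use a single coordinate vector throughout each interval $(n_{k-1},n_k]$, cycling through the three coordinates. The $k$-th interval multiplies its coordinate by $(n_{k-1}+1)/(n_k+1)$, so $\Phi_n\to0$. On that interval $\lambda_n\le n_{k-2}$, so the interval contributes at most $n_{k-2}/n_{k-1}$ to $\Lambda_n$. Thus $\Lambda_n$ stays bounded.

## References

1. L. Brivadis, A. Chaillet, J. Auriol, *Adaptive observer and control of spatiotemporal delayed neural fields*, arXiv:2305.17061 (2023).
2. H.-F. Chen, L. Guo, *Strong consistency of recursive identification by no use of persistent excitation condition*, Acta Mathematicae Applicatae Sinica 2 (1985).
3. H.-F. Chen, L. Guo, *The limit of stochastic gradient algorithm for identifying systems not persistently excited*, Kexue Tongbao 31 (1986).
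4. L. Guo, *Time-Varying Stochastic Systems: Stability, Estimation and Control*, Jilin Science and Technology Press, 1993.
5. S. Yao, L. Zhang, *On the fundamental limit of the stochastic gradient identification algorithm under non-persistent excitation*, arXiv:2511.19981; IFAC World Congress 2026.
6. T. L. Lai, C. Z. Wei, *Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems*, Annals of Statistics 10 (1982).
7. M. Malisoff, F. Mazenc, *Constructions of Strict Lyapunov Functions*, Springer, 2009.
8. G. C. Goodwin, P. J. Ramadge, P. E. Caines, *Discrete time stochastic adaptive control*, SIAM Journal on Control and Optimization 19 (1981).
9. M. M. Sondhi, D. Mitra, *New results on the performance of a well-known class of adaptive filters*, Proceedings of the IEEE 64 (1976).
10. N. Barabanov, R. Ortega, A. Astolfi, *Is normalization necessary for stable model reference adaptive control?*, IEEE Transactions on Automatic Control 50 (2005), 1384–1390.
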